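\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\newtheorem*{propositionA}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definitionA}{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\act}{\triangleright}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
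\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Kdim}{Kdim}

\title{Cohomology of braided tensor categories: dual functors and separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron and Plavnik proved that, in characteristic $0$, finite generation of cohomology passes from a braided finite tensor category with semisimple M\"uger center to each of its duals, and that the Krull dimension at most doubles. We give a short proof of their theorem. The M\"uger center enters only through the separability of one algebra. Separability forces the dual of the canonical functor into the Drinfeld center to preserve projective objects, and the theorem then follows by adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$. All tensor categories in this paper are finite and $k$-linear. For an object $V$ of a tensor category $\C$ we write $H^\bullet(\C,V)=\Ext^\bullet_\C(\one,V)$. The following terminology comes from \cite{NP}.

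\begin{definitionA}
The category $\C$ is of \emph{finite type} when the algebra $H^\bullet(\C,\one)$ is finitely generated and every $H^\bullet(\C,V)$ is a finite module over it. The Krull dimension of the even subalgebra $H^{ev}(\C,\one)$ is then denoted by $\Kdim\C$.
\end{definitionA}

Etingof and Ostrik conjectured that every tensor category has this property \cite{EO}. Negron and Plavnik raised a relative question: does the property pass from $\C$ to its dual $\C^\ast_\M$ with respect to an exact module category $\M$? For representations of a Hopf algebra, this covers passage to the linear dual and to cocycle twists. Their main result \cite[Theorem 10.1]{NP} answers the question for a large class of braided categories.

\begin{theoremA}[\ref{thm:main}]
Let $\C$ be a braided tensor category over $k$ which is of finite type and has semisimple M\"uger center. For every exact $\C$-module category $\M$, the dual $\C^\ast_\M$ is of finite type and $\Kdim\C^\ast_\M\leq 2\Kdim\C$.
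\end{theoremA}

Our purpose is to give a simpler proof of this theorem.

\subsection{Description of the proof}

Finite type passes along any tensor functor which preserves projectives, and the Drinfeld center $\Z$ of $\C$ maps to each indecomposable dual by such a functor. So it suffices to find a tensor functor from $\A=\C\bt\C^\cop$ to $\Z$ which preserves projectives. The braiding supplies a canonical functor $G:\A\to\Z$, but to treat $G$ directly one has to locate its image inside $\Z$.

We use the dual functor instead. The categories $\A$ and $\Z$ are dual to each other with respect to $\C$, so the dual $G^\ast$ of $G$ is again a functor from $\A$ to $\Z$. For dual functors there is a criterion which requires no knowledge of the image.

\begin{propositionA}[\ref{prop:dual}]
Let $G$ be a tensor functor with right adjoint $R$. If the algebra $R(\one)$ is separable, then the dual functor $G^\ast$ preserves projectives.
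\end{propositionA}

For the canonical functor, a short calculation identifies $R(\one)$ with the canonical algebra of the M\"uger center. That algebra is separable, and this completes the proof.

\subsection{Relation to earlier work}

The argument of \cite{NP}, the only earlier proof known to us, separates the non-degenerate, Tannakian and super-Tannakian cases by means of Deligne's classification of symmetric categories. The first case rests on the factorizability of non-degenerate categories \cite{Sh}. The second uses de-equivariantization, relative centers, and a spectral sequence for exact sequences of tensor categories. The third uses Shimizu's double centralizer theorem \cite{Sh} and the fermionic grading on a minimal extension. We need none of these tools, and there is only one case. We do keep the reduction to the center and the elementary arguments of Section~\ref{sect:Kdim}, which are from \cite{NP} and are reproved here.

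Proposition~\ref{prop:dual} is a variation on the theorem of Etingof and Ostrik that duality interchanges embeddings and surjections \cite[Theorem 7.17.4]{EGNO}. The link between separable algebras and semisimple centers is developed in \cite{DSPS20}. The relation between $G$ and the M\"uger center is studied in \cite{DNO,Sh,Dec}. In particular, D\'ecoppet \cite{Dec} deduces full dualizability from separability of the M\"uger center, by way of a relative factorizability theorem. Gainutdinov and Laugwitz \cite{GL} call a module category over a braided category \emph{fully exact} when the associated functor to the dual preserves projectives. In their language, Proposition~\ref{prop:center} says that $\C$ is fully exact over $\A$.

\subsection{General organization}

Section~\ref{sect:back} lists the textbook facts that we quote. Section~\ref{sect:Kdim} contains two lemmas on cohomology, Section~\ref{sect:dual} proves the criterion above, and Section~\ref{sect:braided} proves the theorem. We take $k$ to be algebraically closed in these sections, and remove that assumption in Appendix~\ref{sect:base}.

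\section{Background on tensor categories and their duals}\label{sect:back}

\subsection{Conventions}

We follow \cite{EGNO} and suppress associators. Tensor functors are exact, and tensor subcategories are full and closed under subquotients. The \emph{image} of a tensor functor $G$ is the tensor subcategory formed by the subquotients of the objects $G(a)$, and $G$ is \emph{surjective} if this is the whole target. We write $\C^\cop$ for $\C$ with the reversed tensor product.

Module categories are finite, and the action is written $\act$. An $\A$-module category $\N$ is \emph{exact} if $a\act N$ is projective whenever $a$ is. The dual $\A^\ast_\N$ is the category of right exact $\A$-module endofunctors of $\N$. Since $\A$ is rigid, the right adjoint of a right exact module functor is a module functor, and the unit and counit are module transformations (see e.g.\ \cite{DSPS19}). The right adjoint of $-\act N:\A\to\N$ is denoted by $\iHom_\A(N,-)$. The object $\iHom_\A(N,N)$ is an algebra, whose product is obtained by applying the evaluation map $\iHom_\A(N,N)\act N\to N$ twice.

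In particular, if $G:\A\to\B$ is a tensor functor with right adjoint $R$, then $\B$ is an $\A$-module category and $R(\one)=\iHom_\A(\one,\one)$ is an algebra. An algebra $S$ is \emph{separable} if its product $S\ot S\to S$ has a section as a map of $S$-bimodules.

\subsection{Standard facts}

Below, $\A$ and $\C$ are tensor categories and $\N$ is an indecomposable exact $\A$-module category.

\begin{enumerate}
\item[(F1)] Projective and injective objects of $\A$ coincide. Surjective tensor functors preserve projectives \cite[Proposition 2.3, Theorem 2.5]{EO}.

\item[(F2)] Every exact module category is a finite direct sum of indecomposable ones. All module endofunctors of $\N$ are exact, and $\A^\ast_\N$ is a tensor category in which kernels and cokernels are computed objectwise. The category $\N$ is indecomposable and exact over $\A^\ast_\N$, and $a\mapsto a\act-$ is a tensor equivalence $\A\simeq(\A^\ast_\N)^\ast_\N$ \cite[Sections 7.6, 7.11, 7.12]{EGNO}.

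\item[(F3)] Let $N\neq0$ be in $\N$ and put $S=\iHom_\A(N,N)$. Then $\iHom_\A(N,-)$ is an equivalence of module categories from $\N$ to the category of right $S$-modules in $\A$. As a linear category, $\A^\ast_\N$ is equivalent to the category of $S$-bimodules in $\A$ \cite[Theorem 7.10.1, Proposition 7.11.1]{EGNO}.

\item[(F4)] The action $(X\bt Y)\act V=X\ot V\ot Y$ makes $\C$ an indecomposable exact module category over $\C\bt\C^\cop$, and the corresponding dual is the Drinfeld center $Z(\C)$. For each indecomposable exact $\C$-module category $\M$ there is a surjective tensor functor $Z(\C)\to\C^\ast_\M$ \cite[Theorem 3.34, Corollary 3.35, Proposition 3.39]{EO}.

\item[(F5)] In characteristic $0$, the Drinfeld center of a semisimple tensor category is semisimple \cite{Mu,ENO}, \cite[Theorem 9.3.2]{EGNO}.
\end{enumerate}

Finally, $H^\bullet(\C,\one)$ is graded commutative \cite{SA}. If it is finitely generated, it is therefore Noetherian and finite over the finitely generated algebra $H^{ev}(\C,\one)$.

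\section{Krull dimension bounds via projectives}\label{sect:Kdim}

We record the two facts about cohomology that we need (cf.\ \cite[Proposition 3.3, Lemma 5.3]{NP}).

\begin{lemma}\label{lem:transfer}
Let $F:\A\to\B$ be a tensor functor which preserves projectives. If $\A$ is of finite type, then $\B$ is of finite type, $H^\bullet(\B,\one)$ is finite over $H^\bullet(\A,\one)$, and $\Kdim\B\leq\Kdim\A$.
\end{lemma}

\begin{proof}
Let $R$ be the right adjoint of $F$, with counit $\epsilon$. Since $F$ takes a projective resolution of $\one$ to a projective resolution of $\one$, adjunction gives isomorphisms
\begin{equation}\label{eq:adj}
H^\bullet(\A,RV)\overset{\cong}\longrightarrow H^\bullet(\B,V),\qquad \xi\mapsto\epsilon_V\circ F(\xi).
\end{equation}
The formula shows that they are $H^\bullet(\A,\one)$-linear. So every $H^\bullet(\B,V)$ is finite over $H^\bullet(\A,\one)$, which acts through $H^\bullet(\B,\one)$. Taking $V=\one$ shows that $H^\bullet(\B,\one)$ is a finitely generated algebra and that $H^{ev}(\A,\one)\to H^{ev}(\B,\one)$ is a finite map. All the claims follow.
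\end{proof}

\begin{lemma}\label{lem:kunneth}
If $\C$ is of finite type, then $\C\bt\C^\cop$ is of finite type and has Krull dimension $2\Kdim\C$.
\end{lemma}

\begin{proof}
The external product of two projective resolutions is a projective resolution. Hence
\[
H^\bullet(\C\bt\C^\cop,X\bt Y)\cong H^\bullet(\C,X)\ot_k H^\bullet(\C,Y),
\]
compatibly with products. So the cohomology algebra is finitely generated, and is a finite extension of $H^{ev}(\C,\one)\ot_kH^{ev}(\C,\one)$, which gives its Krull dimension. Every simple object has the form $X\bt Y$, and so has finitely generated cohomology. The same follows for all objects by induction on length, using the long exact sequence and Noetherianity.
\end{proof}

\section{Dual functors and separable algebras}\label{sect:dual}

In this section we give a criterion for a dual functor to preserve projectives. No braiding is involved.

\subsection{A projective generator for the dual}

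Let $\N$ be an indecomposable exact $\A$-module category, and fix a projective generator $P$ of $\N$.

\begin{lemma}\label{lem:gen}
The functor $\Pi_\A=\iHom_\A(P,-)\act P$ is a projective generator of $\A^\ast_\N$.
\end{lemma}

\begin{proof}
Put $L=-\act P:\A\to\N$, so that $\Pi_\A$ is the composite of $L$ with its right adjoint. For $\Phi$ in $\A^\ast_\N$ we have natural isomorphisms
\[
\Hom_{\A^\ast_\N}(\Pi_\A,\Phi)\cong\Hom_{\Fun_\A(\A,\N)}(L,\Phi L)\cong\Hom_\N(P,\Phi(P)).
\]
The first is adjunction and the second is evaluation at $\one$. The last space is exact in $\Phi$ by (F2). If it vanishes then $\Phi(P)=0$, and so $\Phi=0$.
\end{proof}

\subsection{The criterion}

Let $G:\A\to\Z$ be a tensor functor with right adjoint $R$. Let $\N$ be a $\Z$-module category which is indecomposable and exact both over $\Z$ and over $\A$. Every $\Z$-module functor is an $\A$-module functor by restriction, and this defines the \emph{dual} tensor functor $G^\ast:\Z^\ast_\N\to\A^\ast_\N$.

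\begin{proposition}\label{prop:dual}
If the algebra $S=R(\one)$ is separable, then $G^\ast$ preserves projectives.
\end{proposition}

\begin{proof}
Composing right adjoints gives $\iHom_\A(P,-)\cong R\,\iHom_\Z(P,-)$ as $\A$-module functors. The counit $\epsilon:GR\to\id$ therefore induces a morphism
\[
\theta:\ \Pi_\A\cong GR\big(\iHom_\Z(P,-)\big)\act P\ \longrightarrow\ \iHom_\Z(P,-)\act P=G^\ast(\Pi_\Z)
\]
in $\A^\ast_\N$.

Suppose first that $G$ is the inclusion of a tensor subcategory. Then $R$ sends an object to its largest subobject in $\A$, so $\epsilon$ and $\theta$ are monomorphisms. Since $\Pi_\A$ is a generator, $G^\ast$ is surjective. It preserves projectives by (F1).

Suppose next that $G$ is surjective. Then $\Z$ is indecomposable as an $\A$-module category, and is exact by (F1). By (F3) we may identify it with the category of right $S$-modules in $\A$. Then $G=-\ot S$, the functor $R$ forgets the action, and $\epsilon_V$ is the action map $V\ot S\to V$. If $\delta:S\to S\ot S$ is a bimodule section of the product, the maps $V\ot_S\delta:V\to V\ot S$ form a section of $\epsilon$ as a transformation of $\A$-module functors. Thus $\theta$ is a split epimorphism, and $G^\ast(\Pi_\Z)$ is a summand of the projective object $\Pi_\A$. Since $\Pi_\Z$ is a projective generator, $G^\ast$ preserves projectives.

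In general, factor $G$ through its image as $\A\to\B\subset\Z$. The first functor has the same algebra $S$, because $\B$ is full. A projective object of $\B$ is a subquotient of $G(a)$ for some projective $a$, and being also injective it is a summand of $G(a)$. Hence $\N$ is exact over $\B$. It is indecomposable over $\B$ because it is so over $\A$. Now $G^\ast$ is the composite $\Z^\ast_\N\to\B^\ast_\N\to\A^\ast_\N$, and the two cases above apply to its factors.
\end{proof}

\section{Finite type braided categories}\label{sect:braided}

Let $\C$ be a tensor category with braiding $c$. Its \emph{M\"uger center} $\E$ is the tensor subcategory of those objects $E$ for which $c_{E,V}=c_{V,E}^{-1}$ for all $V$ in $\C$.

\begin{theorem}\label{thm:main}
Let $\C$ be a braided tensor category over a field of characteristic $0$. Assume that $\C$ is of finite type and that $\E$ is semisimple. Then, for every exact $\C$-module category $\M$, the dual $\C^\ast_\M$ is of finite type and
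\[
\Kdim\C^\ast_\M\leq2\Kdim\C.
\]
\end{theorem}

We keep these hypotheses for the rest of the section. After checking that the canonical functor satisfies the criterion of Proposition~\ref{prop:dual}, we prove the theorem in Section~\ref{sect:proof}.

\subsection{The canonical functor and its algebra}

Put $\A=\C\bt\C^\cop$ and $\Z=\A^\ast_\C$, so that $\Z\simeq Z(\C)$ by (F4). The category $\A$ has the braiding
\[
\beta_{X\bt Y,\,U\bt W}=c_{X,U}\bt c_{W,Y}.
\]
For $a$ in $\A$, the isomorphisms $\beta_{a,b}\act V:a\act(b\act V)\to b\act(a\act V)$ make $a\act-$ an $\A$-module endofunctor of $\C$. By the hexagon axioms we get a tensor functor
\[
G:\A\to\Z,\qquad G(a)=a\act-.
\]
Restricting the action of $\Z$ on $\C$ along $G$ gives back the original action of $\A$.

\begin{lemma}\label{lem:maps}
Evaluation at $\one$ identifies $\Hom_\Z(G(X\bt Y),\id_\C)$ with the space of maps $f:X\ot Y\to\one$ whose transpose $g:X\to Y^\ast$ has image in $\E$.
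\end{lemma}

\begin{proof}
Let $\tau_V:X\ot V\ot Y\to V$ be a natural transformation, and put $f=\tau_\one$. By the hexagon axioms, $\tau$ is compatible with the left action of $\C$, respectively the right action, exactly when
\[
\tau_V=(V\ot f)(c_{X,V}\ot Y),\qquad\text{respectively}\qquad \tau_V=(f\ot V)(X\ot c_{V,Y}).
\]
So $\tau$ is determined by $f$, and a given $f$ occurs if and only if these two expressions agree. Naturality gives $(f\ot V)c_{V,X\ot Y}=V\ot f$, so the second expression equals $(V\ot f)(c_{V,X}^{-1}\ot Y)$. After transposing, the condition on $f$ reads
\[
(V\ot g)\,c_{X,V}=(V\ot g)\,c_{V,X}^{-1}\qquad\text{for all }V.
\]
Write $g=ip$, with $p:X\to E$ epic and $i:E\to Y^\ast$ monic. Move $p$ past the braidings, and cancel the epimorphism $p\ot V$ and the monomorphism $V\ot i$. The condition becomes $c_{E,V}=c_{V,E}^{-1}$ for all $V$.
\end{proof}

Let $R$ be the right adjoint of $G$, and put $S=R(\one_\Z)=R(\id_\C)$. Let $\F=\E\bt\E^\cop$. This is a semisimple tensor subcategory of $\A$, consisting of the direct sums of the simple objects $E\bt E'$ with $E$ and $E'$ simple in $\E$.

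\begin{proposition}\label{prop:sep}
The algebra $S$ lies in $\F$ and is separable.
\end{proposition}

\begin{proof}
Choose an epimorphism $X\bt Y\to S$. This is possible because $\A$ has a projective generator of the form $Q\bt Q$. The adjoint morphism $G(X\bt Y)\to\id_\C$ is given by a map $f$ as in Lemma~\ref{lem:maps}. In the notation of that proof, $f$ is the composite
\[
X\ot Y\xrightarrow{\ p\,\ot\,{}^\ast i\ }E\ot{}^\ast E\xrightarrow{\ \mathrm{ev}\ }\one,
\]
with $E$ in $\E$. By the same lemma, $\mathrm{ev}$ defines a morphism $G(E\bt{}^\ast E)\to\id_\C$. So, by adjunction, our epimorphism factors through $E\bt{}^\ast E$. Thus $S$ is a quotient of an object of $\F$, and lies in $\F$.

For $a$ in $\F$, Lemma~\ref{lem:maps} gives natural isomorphisms
\[
\Hom_\F(a,S)\cong\Hom_\Z(G(a),\id_\C)\cong\Hom_\E(a\act\one,\one).
\]
Hence $S=\iHom_\F(\one,\one)$ for the two-sided action of $\F$ on $\E$. This is an identification of algebras, since both products are obtained by applying the same map $S\act\one\to\one$ twice. By (F3) and (F4), the category of $S$-bimodules in $\F$ is equivalent to $\F^\ast_\E\simeq Z(\E)$, which is semisimple by (F5). The epimorphism of bimodules $S\ot S\to S$ therefore splits.
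\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:base} we may assume that $k$ is algebraically closed. Suppose first that $\M$ is indecomposable, and consider the tensor functors
\[
\C\bt\C^\cop=\A\ \simeq\ \Z^\ast_\C\ \xrightarrow{\ G^\ast\ }\ \A^\ast_\C=\Z\ \longrightarrow\ \C^\ast_\M.
\]
The equivalence comes from (F2), which also shows that $\C$ is indecomposable and exact over $\Z$. The functor $G^\ast$ preserves projectives by Propositions~\ref{prop:dual} and~\ref{prop:sep}. The last functor is the surjection of (F4), and preserves projectives by (F1). Lemmas~\ref{lem:transfer} and~\ref{lem:kunneth} now show that $\C^\ast_\M$ is of finite type, with $\Kdim\C^\ast_\M\leq\Kdim\A=2\Kdim\C$.

In general write $\M=\bigoplus_i\M_i$ with the $\M_i$ indecomposable. As a linear category, $\C^\ast_\M$ is the direct sum of the categories $\Fun_\C(\M_i,\M_j)$, and its unit is $\bigoplus_i\id_{\M_i}$. So $H^\bullet(\C^\ast_\M,\Phi)=\prod_iH^\bullet(\C^\ast_{\M_i},\Phi_{ii})$ compatibly with products, and the result follows from the indecomposable case.
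\end{proof}

\subsection{The Krull dimension of the center}

The proof in \cite{NP} also determines $\Kdim Z(\C)$. Although the theorem does not require it, we recover this value as well.

\begin{proposition}\label{prop:center}
The functor $G$ itself preserves projectives, and $\Kdim Z(\C)=2\Kdim\C$.
\end{proposition}

\begin{proof}
The equivalence $\A\simeq\Z^\ast_\C$ sends $a$ to $a\act-$, whose $\Z$-module structure at $\Phi$ is inverse to the $\A$-module structure of $\Phi$ at $a$. For $\Phi=G(b)$ this is $\beta_{b,a}^{-1}$. So the composite of this equivalence with $G^\ast$ is the canonical functor for the reverse braiding. Reversing the braiding does not change $\E$, so we may exchange the two braidings and conclude that $G$ preserves projectives.

Under \eqref{eq:adj}, the finite map $H^\bullet(\A,\one)\to H^\bullet(\Z,\one)$ is the one induced by the unit $\one\to S$. The unit splits in the semisimple category $\F$. So this map is also injective, and the two Krull dimensions agree.
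\end{proof}

\begin{remark}
In Sections~\ref{sect:back}--\ref{sect:braided} the characteristic is used only through (F5). The proof therefore applies over an algebraically closed field of any characteristic, provided that $\E$ and $Z(\E)$ are semisimple.
\end{remark}

\appendix

\section{Base change}\label{sect:base}

We give the routine reduction to an algebraically closed field (cf.\ \cite[Lemma 5.2]{NP}). Let $K$ be the algebraic closure of a field $k$ of characteristic $0$. For a finite $k$-linear category $\X=\rep(\Lambda)$, put $\X_K=\rep(K\ot_k\Lambda)$ and $V_K=K\ot_kV$. Right exact multilinear functors are given by tensoring with bimodules, so tensor products, braidings and module structures extend to $K$.

\begin{lemma}\label{lem:base}
If Theorem~\ref{thm:main} holds over $K$, then it holds over $k$.
\end{lemma}

\begin{proof}
We have $\Ext^\bullet(V_K,W_K)=K\ot_k\Ext^\bullet(V,W)$. Any object $V$ of $\X_K$ is defined over a finite Galois extension of $k$. Restriction of scalars then gives an object $V_0$ of $\X$ such that $(V_0)_K$ is a direct sum of Galois conjugates of $V$, one of which is $V$.

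Since every object is thus a summand of one defined over $k$, the category $\C_K$ is rigid and $\M_K$ is exact over it. For the same reason, and by faithful flatness, a tensor or multi-tensor category is of finite type if and only if its base change is. The Krull dimensions then agree by Noether normalization.

If $V$ lies in the M\"uger center of $\C_K$, then so do its Galois conjugates, and hence $V_0$ lies in $\E$. Therefore $V_0$ is semisimple, and so are $(V_0)_K$ and its summand $V$. Thus $\C_K$ satisfies the hypotheses of the theorem.

Finally, $\M$ is the category of right modules over an algebra $B$ in $\C$, and $\C^\ast_\M$ is the category of $B$-bimodules, with unit $B$ (see \cite{DSPS19}). Write $\C=\rep(\Lambda)$. The monads $-\ot B$ and $B\ot-\ot B$ are right exact, so they are given by algebras over $\Lambda$, whose formation commutes with base change. Hence $(\C^\ast_\M)_K\simeq(\C_K)^\ast_{\M_K}$, compatibly with units, and the conclusion of the theorem descends to $k$.
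\end{proof}

\end{document}
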